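\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Exc}{\mathscr{E}}
\newcommand{\Rem}{\mathscr{R}}
\newcommand{\FF}{\mathscr{F}_{\mu,\kappa}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of the dimension bound for the singular set\\[1mm]
in elasticity type systems}\\[5mm]
Claude. Autonomous unpublished manuscript
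\end{center}

\begin{abstract}
We give a short proof of the theorem of Conti, Focardi and Iurlano on the
partial regularity of minimizers of non-degenerate elastic energies with
$p$-growth, $p>1$, in dimension $n\geq3$. The argument rests on a Caccioppoli
inequality obtained by integration by parts, and uses Korn's inequality only
in Lebesgue spaces.

The conclusion is slightly stronger than the original one. With or without the
lower order term, minimizers are of class $C^{1,\alpha}$ for every $\alpha<1$
outside a relatively closed set of Hausdorff dimension strictly less than $n-2$.
\end{abstract}

\section{Introduction}

This note concerns local minimizers $u\in W^{1,p}(\Omega;\R^n)$ of energies
modelled on
\[
\int_\Omega\frac1p\Big(\big(\mathbb{C}e(u)\cdot e(u)+\mu\big)^{p/2}-\mu^{p/2}\Big)dx
+\kappa\int_\Omega|u-g|^p\,dx .
\]
Here $e(u)=(\nabla u+\nabla u^T)/2$ is the strain, $\mathbb{C}$ is a positive
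definite elasticity tensor, $p\in(1,\infty)$, $\mu>0$ and $\kappa\geq0$.
Such energies describe the unbroken part of a body in the variational theory of
brittle fracture \cite{FM}. Their regularity theory is needed to carry the
existence proof of De~Giorgi, Carriero and Leaci \cite{DCL} over to Griffith's
model, see \cite{CCI,CFI2d}. For that purpose the singular set has to be
negligible for the surface energy, so one needs a bound on its dimension.

Conti, Focardi and Iurlano proved such a bound in \cite{CFI}. Let
$V_\mu(\xi)=(\mu+|\xi|^2)^{(p-2)/4}\xi$. They showed that
$V_\mu(e(u))\in W^{1,q}_\loc$ for some $q>2$, and that $u$ is of class
$C^{1,\alpha}$ on an open set $\Omega_u$, where
\begin{align*}
&\alpha<1\ \text{ is arbitrary},&&\dim_\calH(\Omega\setminus\Omega_u)\leq(n-q)\vee0
&&\text{if }\kappa=0,\\
&\alpha<\tfrac12\ \text{ is arbitrary},&&\dim_\calH(\Omega\setminus\Omega_u)\leq
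\big(n-(q\wedge p^*\wedge2^*)\big)\vee0&&\text{if }\kappa>0 .
\end{align*}
Under the same assumptions we prove the first conclusion for all $\kappa\geq0$
(Proposition~\ref{p:HI} and Theorem~\ref{t:main}).

The proof in \cite{CFI} uses shifted $N$-functions \cite{DE} and Korn's
inequality in Orlicz spaces. For $p<2$ it also uses a fourth order
regularization, following \cite{DK}. The blow-up analysis there needs
convergence of the rescaled energies and a Lipschitz truncation, and the case
$\kappa>0$ needs a second iteration. Conti and Gmeineder \cite{CG} later
obtained partial regularity for autonomous energies by reduction to the theory
of quasiconvex integrals, again through Korn's inequality in Orlicz spaces;
their theorem gives a singular set of Lebesgue measure zero. The
$W^{1,2}$ regularity of $V_\mu(e(u))$ is known in considerable generality, see
\cite{BD,BK,DK,GP} and the references there. For the three-dimensional
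Ramberg--Osgood model, partial regularity of the stress with a dimension
estimate is due to Bildhauer and Fuchs \cite{BF07}.

We keep the general plan of \cite{CFI}: a second order Caccioppoli inequality,
Gehring's lemma, and an excess decay estimate. Three observations shorten it.

First, we test the system with a cut-off of $\Delta u$, which is a linear
combination of derivatives of $e(u)$. The infinitesimal rotation then never
appears. The error terms can be written with the derivative either on the strain
or on the stress. If we choose the strain for $p\leq2$ and the stress for $p>2$,
the weights cancel pointwise.

Second, we blow up $V_\mu(e(u))$ rather than $u$. Caccioppoli's inequality makes
the rescaled fields compact in $L^2$. Strain and stress are $C^1$ functions of
$V_\mu(e(u))$ with subquadratic growth, so the linearization follows from
dominated convergence, for all $p$ at once.

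Third, the lower order term is accounted for by one extra summand in the
excess. A single iteration then shows that the strain is continuous on the
regular set, and linear theory does the rest.

Several of these ingredients have a history. Testing with a localized Laplacian
and expressing $\nabla^2u$ through $\nabla e(u)$ are familiar in plasticity and
in fluid mechanics \cite{BeF,BK,FS}, and the same identity is used in
\cite{CFI,GP}. Second order estimates serve as a source of compactness in the
blow-up arguments of \cite{BF03,FS}. The comparison with an autonomous problem
comes from \cite{GG}, as it does in \cite{CFI}. What we add is the way these
devices are combined. No result of \cite{CFI} is used, and the classical facts
we rely on are stated in Section~\ref{ss:tools}.

The note is organized as follows. Section~\ref{s:prelim} contains the
assumptions and the elementary properties of $V_\mu$. Caccioppoli's inequality
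is proved in Section~\ref{s:basic}. In Section~\ref{s:partial} we deduce higher
integrability, the decay of the excess, and the main theorem.

\section{Preliminaries}\label{s:prelim}

Throughout, $\Omega\subset\R^n$ is open and bounded, $n\geq3$, and $\M$ is the
space of symmetric $n\times n$ matrices. We write $p'=p/(p-1)$, and
\[
(v)_{x,r}:=\fint_{B_r(x)}v\,dy,\qquad
\|v\|_{p;x,r}:=\Big(\fint_{B_r(x)}|v|^p\,dy\Big)^{1/p}.
\]
Let $\epsilon_1,\dots,\epsilon_n$ be the coordinate vectors. When the index $s$
and the increment $h\neq0$ are understood, we set
\[
Dv(x):=\frac{v(x+h\epsilon_s)-v(x)}h,\qquad
D^-v(x):=\frac{v(x)-v(x-h\epsilon_s)}h .
\]
Thus $\int\langle Dv,\varphi\rangle\,dx=-\int\langle v,D^-\varphi\rangle\,dx$
if one of the two maps has compact support and $h$ is small. Every vector
field $v$ satisfies, in the sense of distributions,
\begin{equation}\label{e:identity}
\partial_j\partial_kv_i=\partial_je(v)_{ik}+\partial_ke(v)_{ij}-\partial_ie(v)_{jk},
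\qquad
\Delta v=\Div\big(2e(v)-\tr e(v)\,\Id\big).
\end{equation}

\subsection{Assumptions on the energy}\label{ss:hp}

Fix $p\in(1,\infty)$, $\mu>0$ and $\kappa\geq0$. We assume that
$f_\mu\in C^2(\M)$, $f_\mu(0)=0$, $\nabla f_\mu(0)=0$, and that for some
$\Lambda\geq1$
\begin{equation}\label{e:conv}
\Lambda^{-1}(\mu+|\xi|^2)^{p/2-1}|\eta|^2\leq
\langle\nabla^2f_\mu(\xi)\eta,\eta\rangle\leq
\Lambda(\mu+|\xi|^2)^{p/2-1}|\eta|^2\qquad\text{for all }\xi,\eta\in\M.
\end{equation}
The datum $g$ belongs to $L^\infty(\Omega;\R^n)$, and also to
$W^{1,p}(\Omega;\R^n)$ if $p>2$. If $\kappa=0$ it plays no role and we take
$g=0$. The energy is
\[
\FF(v):=\int_\Omega f_\mu(e(v))\,dx+\kappa\int_\Omega|v-g|^p\,dx ,
\qquad v\in W^{1,p}(\Omega;\R^n).
\]
A local minimizer is a map whose energy is not decreased by any compactly
supported perturbation.

The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants that
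depend only on $n$, $p$ and $\Lambda$. A constant $C$ may also depend on $\mu$,
$\kappa$ and $\|g\|_{L^\infty}$, and $C_L$ may depend on a parameter $L$ as
well. Constants can change from line to line.

\subsection{The map $V_\mu$ and its inverse}

For $\xi,\eta\in\M$ define
\[
\omega(\xi,\eta):=(\mu+|\xi|^2+|\eta|^2)^{(p-2)/4},\qquad
\omega(\xi):=\omega(\xi,0),\qquad V_\mu(\xi):=\omega(\xi)\,\xi .
\]
We shall use the exponents
\begin{equation}\label{e:exponents}
\theta:=\frac{|p-2|}p\in[0,1),\qquad m:=p\wedge p'>1,
\qquad\text{which satisfy}\quad\frac1m=\frac12+\frac\theta2 .
\end{equation}
Integrating \eqref{e:conv} along rays, and considering separately
$|\xi|^2\leq\mu$ and $|\xi|^2>\mu$, one finds
\begin{equation}\label{e:growth}
\mu^{p/2}+f_\mu(\xi)\simeq\mu^{p/2}+|V_\mu(\xi)|^2\simeq(\mu+|\xi|^2)^{p/2},
\qquad|\nabla f_\mu(\xi)|\lesssim(\mu+|\xi|^2)^{(p-1)/2}.
\end{equation}
The next lemma is standard (cf.\ \cite{AF}); we include its proof.

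\begin{lemma}\label{l:V}
For all $\xi,\eta\in\M$,
\begin{gather}
|V_\mu(\xi)-V_\mu(\eta)|\simeq\omega(\xi,\eta)|\xi-\eta|,\qquad
|\nabla f_\mu(\xi)-\nabla f_\mu(\eta)|\lesssim
\omega(\xi,\eta)|V_\mu(\xi)-V_\mu(\eta)|,\label{e:increments}\\
\langle\nabla f_\mu(\xi)-\nabla f_\mu(\eta),\xi-\eta\rangle\simeq
|V_\mu(\xi)-V_\mu(\eta)|^2.\label{e:monotone}
\end{gather}
Moreover, $V_\mu$ is a $C^1$ diffeomorphism of $\M$. The maps $P:=V_\mu^{-1}$
and $Q:=\nabla f_\mu\circ P$ satisfy, at $Z=V_\mu(\xi)$,
\begin{equation}\label{e:PQ}
|\nabla P(Z)|\lesssim\omega(\xi)^{-1},\qquad|\nabla Q(Z)|\lesssim\omega(\xi),
\qquad\omega(\xi)+\omega(\xi)^{-1}\leq C(1+|Z|)^\theta.
\end{equation}
\end{lemma}

\begin{proof}
The linear maps
$\nabla V_\mu(\xi)=\omega(\xi)\big(\Id+\frac{p-2}2\frac{\xi\otimes\xi}{\mu+|\xi|^2}\big)$
and $\nabla^2f_\mu(\xi)$ are symmetric, with eigenvalues comparable to
$\omega(\xi)$ and to $\omega(\xi)^2$, respectively. The map $V_\mu$ preserves
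rays, and $|V_\mu(\xi)|$ is a strictly increasing, unbounded function of $|\xi|$.
Hence $V_\mu$ is a diffeomorphism and the first two bounds in \eqref{e:PQ} hold.
The third follows from \eqref{e:growth}.

Let $\xi_t:=\eta+t(\xi-\eta)$ and $M:=|\xi|\vee|\eta|$, and let $t_0$ minimize
$|\xi_t|$ on $[0,1]$. For $t\in[0,1]$ we have $|t-t_0||\xi-\eta|\leq2|\xi_t|$
and $M\leq|\xi_t|+|\xi-\eta|$. Therefore
\[
\tfrac19|t-t_0|^2(\mu+M^2)\leq\mu+|\xi_t|^2\leq\mu+M^2 .
\]
Since $p-2>-1$, it follows that $\int_0^1\omega(\xi_t)^j\,dt\simeq\omega(\xi,\eta)^j$
for $j=1,2$. Integrating $\nabla V_\mu$ and $\nabla^2f_\mu$ along the segment
gives \eqref{e:increments} and \eqref{e:monotone}.
\end{proof}

\subsection{Classical tools}\label{ss:tools}

Besides the basic theory of Sobolev spaces we use the following facts.

\begin{itemize}
\item[(K)] \emph{Korn's inequality} (see e.g.\ \cite{DRS}). Let $1<t<\infty$, let
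$B$ be a ball of radius $r$, and let $v\in W^{1,1}(B;\R^n)$ with
$e(v)\in L^t(B)$. Then $v\in W^{1,t}(B;\R^n)$, and there is an affine map $a$
with $e(a)=0$ such that
\[
\|v-a\|_{L^t(B)}+r\|\nabla(v-a)\|_{L^t(B)}\leq c(n,t)\,r\,\|e(v)\|_{L^t(B)} .
\]
If $v\in W^{1,t}_0(B;\R^n)$, one can take $a=0$.

\item[(G)] \emph{Gehring's lemma} (\cite[Chapter~V]{Gia}, \cite[Theorem~6.6]{Giu}).
Let $0<\gamma<1<t$, $0\leq\phi\in L^1_\loc(\Omega)$ and
$0\leq G\in L^t_\loc(\Omega)$. Suppose that
\[
\fint_{B_r(x)}\phi\,dy\leq K\Big(\fint_{B_{2r}(x)}\phi^\gamma\,dy\Big)^{1/\gamma}
+K\fint_{B_{2r}(x)}G\,dy
\]
whenever $B_{2r}(x)\Subset\Omega$ and $r\leq1$. Then
$\phi\in L^{1+\delta}_\loc(\Omega)$ for some $\delta=\delta(n,\gamma,t,K)>0$.

\item[(L)] \emph{Linear systems} (\cite[Chapter~III]{Gia}, \cite[Chapters~4--5]{GM}).
Let $\mathbb{A}$ be a field of symmetric linear maps of $\M$ with eigenvalues in
$[\nu^{-1},\nu]$. The operator $v\mapsto\Div(\mathbb{A}e(v))$ then satisfies the
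Legendre--Hadamard condition, and the following holds.
\begin{itemize}
\item[(a)] If $\mathbb{A}$ is constant and $v\in W^{1,2}(B_{1/2};\R^n)$ solves
$\Div(\mathbb{A}e(v))=0$, then $v$ is smooth and
$\sup_{B_{1/4}}|\nabla^2v|\leq c(n,\nu)\|\nabla v\|_{L^2(B_{1/2})}$.
\item[(b)] If $\mathbb{A}$ is continuous, $F\in L^\infty_\loc$, and
$v\in W^{1,2}_\loc$ solves $\Div(\mathbb{A}e(v))=\Div F$, then
$v\in C^{0,\alpha}_\loc$ for every $\alpha\in(0,1)$.
\end{itemize}

\item[(D)] \emph{Densities} (\cite[Section~2.4.3]{EG}). If
$\phi\in L^1_\loc(\Omega)$ and $0<d<n$, then
$r^{-d}\int_{B_r(x)}|\phi|\,dy\to0$ as $r\downarrow0$ for $\calH^d$-a.e.\
$x\in\Omega$.
\end{itemize}

\section{Basic regularity results}\label{s:basic}

In this section $u\in W^{1,p}(\Omega;\R^n)$ is any weak solution of
$\Div\nabla f_\mu(e(u))=b$, where
\begin{equation}\label{e:b}
b\in L^{p'}(\Omega;\R^n),\qquad\text{and}\quad b\in W^{1,p'}(\Omega;\R^n)
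\ \text{ if }p>2 .
\end{equation}
We abbreviate
\[
e:=e(u),\qquad V:=V_\mu(e),\qquad\sigma:=\nabla f_\mu(e),
\]
so that $e=P(V)\in L^p$, $\sigma=Q(V)\in L^{p'}$ and $V\in L^2$. The system reads
\begin{equation}\label{e:system}
\int_\Omega\big(\langle\sigma,e(\varphi)\rangle+\langle b,\varphi\rangle\big)\,dx=0
\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega;\R^n).
\end{equation}

\subsection{Differentiability}

We begin with a known qualitative statement, for which difference quotients
suffice in the whole range of $p$.

\begin{lemma}\label{l:diff}
We have $V\in W^{1,2}_\loc$, $u\in W^{2,m}_\loc$ and $\sigma\in W^{1,m}_\loc$
in $\Omega$, where $m=p\wedge p'$. Moreover,
\begin{equation}\label{e:chain}
|\nabla^2u|\lesssim|\nabla e|\lesssim\omega(e)^{-1}|\nabla V|,\qquad
|\nabla\sigma|\lesssim\omega(e)|\nabla V|\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Omega$, a function $\zeta\in C_c^\infty(B;[0,1])$ and an
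index $s$. For small $h$ put
\[
z:=\zeta Du,\qquad X:=\|\zeta DV\|_{L^2}.
\]
We denote by $K$ constants independent of $h$. The weight
$\omega(e,e(\cdot+h\epsilon_s))$ and its reciprocal are bounded in
$L^{2/\theta}(B)$, uniformly in $h$ (in $L^\infty(B)$ if $p=2$). By
\eqref{e:increments}, \eqref{e:exponents} and H\"older's inequality,
\begin{equation}\label{e:holder}
\|\zeta De\|_{L^m}+\|\zeta D\sigma\|_{L^m}\leq KX .
\end{equation}
Testing \eqref{e:system} with $D^-(\zeta z)$ and using \eqref{e:monotone}, we get
\[
X^2\lesssim\int\zeta^2\langle D\sigma,De\rangle\,dx
=-\int\big(2\langle D\sigma,z\otimes\nabla\zeta\rangle+\langle Db,\zeta z\rangle\big)\,dx=:I .
\]
If $p>2$, then $Du$ is bounded in $L^p(B)$ and $Db$ is bounded in $L^{p'}(B)$.
Hence
\[
I\leq K\big(\|\zeta D\sigma\|_{L^{p'}}+1\big).
\]
If $p\leq2$, we move $D$ off $\sigma$ and $b$, and apply (K) to $z$:
\[
I\leq K\big(\|\sigma\|_{L^{p'}}+\|b\|_{L^{p'}}\big)\|z\|_{W^{1,p}}
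\leq K\|e(z)\|_{L^p}\leq K\big(\|\zeta De\|_{L^p}+1\big).
\]
In both cases \eqref{e:holder} gives $X^2\leq K(X+1)$. So $X$ is bounded as
$h\to0$, and $V\in W^{1,2}_\loc$.

By \eqref{e:PQ}, both $|\nabla P(V)||\nabla V|$ and $|\nabla Q(V)||\nabla V|$
belong to $L^m_\loc$. The other assertions thus follow from the chain rule for
$e=P(V)$ and $\sigma=Q(V)$, together with \eqref{e:identity}.
\end{proof}

\subsection{Caccioppoli's inequality}

The next estimate is the heart of the proof. Define
\begin{equation}\label{e:G}
G:=\omega(e)^{-2}|b|^2\quad\text{if }p\leq2,\qquad\qquad
G:=|\nabla b|^{p'}\quad\text{if }p>2 .
\end{equation}

\begin{proposition}\label{p:cacc}
If $B_{2r}(x_0)\subseteq\Omega$, $r\leq1$ and $Z\in\M$, then
\begin{equation}\label{e:cacc}
\int_{B_r(x_0)}|\nabla V|^2\,dx\lesssim
\frac1{r^2}\int_{B_{2r}(x_0)}|V-Z|^2\,dx+\int_{B_{2r}(x_0)}G\,dx .
\end{equation}
\end{proposition}

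\begin{proof}
Let $e_0:=P(Z)$ and $\sigma_0:=Q(Z)$. Take $\zeta\in C_c^\infty(B_{2r}(x_0);[0,1])$
with $\zeta=1$ on $B_r(x_0)$ and $|\nabla\zeta|^2+|\nabla^2\zeta|\lesssim r^{-2}$.
All integrals below are over $B_{2r}(x_0)$. Set
\[
F:=(\sigma-\sigma_0)\nabla(\zeta^2)+\zeta^2b,\qquad
H_{s,h}:=D(\zeta^2)\,\big(\sigma(\cdot+h\epsilon_s)-\sigma_0\big),\qquad
H_s:=\partial_s(\zeta^2)\,(\sigma-\sigma_0).
\]
The system \eqref{e:system} still holds with $\sigma-\sigma_0$ in place of
$\sigma$. Testing it with $\zeta^2D^-Du$ gives
\[
\int\big\langle D\big(\zeta^2(\sigma-\sigma_0)\big),De\big\rangle\,dx
=\int\langle F,D^-Du\rangle\,dx .
\]
Since $D(\zeta^2(\sigma-\sigma_0))=\zeta^2D\sigma+H_{s,h}$, we deduce from
\eqref{e:monotone} that
\begin{equation}\label{e:master}
\int\zeta^2|DV|^2\,dx\lesssim
\int\langle F,D^-Du\rangle\,dx-\int\langle H_{s,h},De\rangle\,dx .
\end{equation}
As $h\to0$, the left-hand side tends to $\int\zeta^2|\partial_sV|^2dx$.

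\smallskip
\noindent\emph{The case $p\leq2$.} Here $u\in W^{2,p}_\loc$, $F\in L^{p'}$ and
$H_{s,h}\to H_s$ in $L^{p'}$. We pass to the limit in \eqref{e:master}, sum over
$s$, and use $|\nabla^2u|\lesssim|\nabla e|$ to obtain
\[
\int\zeta^2|\nabla V|^2\,dx\lesssim
\int\zeta\Big(\frac{|\sigma-\sigma_0|}r+|b|\Big)|\nabla e|\,dx .
\]
For $p\leq2$ we have $\omega(e,e_0)\leq\omega(e)$. So \eqref{e:increments} and
\eqref{e:chain} yield
\[
|\sigma-\sigma_0||\nabla e|\lesssim\frac{\omega(e,e_0)}{\omega(e)}|V-Z||\nabla V|
\leq|V-Z||\nabla V|,\qquad|b||\nabla e|\lesssim G^{1/2}|\nabla V| .
\]
Young's inequality now gives \eqref{e:cacc}.

\smallskip
\noindent\emph{The case $p>2$.} Here $\sigma\in W^{1,p'}_\loc$. Hence
$F\in W^{1,p'}$ and $H_{s,h}\to H_s$ in $W^{1,p'}$. We rewrite the right-hand
side of \eqref{e:master} as
\[
-\int\langle DF,Du\rangle\,dx+\int\langle D^-H_{s,h},e-e_0\rangle\,dx,
\]
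let $h\to0$ and sum over $s$. This gives
\[
\int\zeta^2|\nabla V|^2\,dx\lesssim-\int\langle\nabla F,\nabla u\rangle\,dx
+\sum_{s=1}^n\int\langle\partial_sH_s,e-e_0\rangle\,dx .
\]
Since $F$ has compact support, the second identity in \eqref{e:identity} shows that
\[
\int\langle\nabla F,\nabla u\rangle\,dx
=\int\big\langle\nabla F,\,2(e-e_0)-\tr(e-e_0)\,\Id\big\rangle\,dx .
\]
We expand $\nabla F$ and $\partial_sH_s$, and observe that
$|b|=|\Div\sigma|\lesssim|\nabla\sigma|$. Thus
\[
\int\zeta^2|\nabla V|^2\,dx\lesssim
\int\Big(\frac\zeta r|\nabla\sigma|+\frac{|\sigma-\sigma_0|}{r^2}+|\nabla b|\Big)|e-e_0|\,dx .
\]
For $p>2$ we have $\omega(e)\leq\omega(e,e_0)$. So \eqref{e:increments} and
\eqref{e:chain} yield
\[
|\nabla\sigma||e-e_0|\lesssim\frac{\omega(e)}{\omega(e,e_0)}|\nabla V||V-Z|
\leq|\nabla V||V-Z|,\qquad
|\sigma-\sigma_0||e-e_0|+|e-e_0|^p\lesssim|V-Z|^2 .
\]
Since $|\nabla b||e-e_0|\leq G+|e-e_0|^p$ and $r\leq1$, Young's inequality gives
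\eqref{e:cacc} again.
\end{proof}

\section{Partial regularity results}\label{s:partial}

From now on $u$ is a local minimizer of $\FF$, under the assumptions of
Section~\ref{ss:hp}. It solves \eqref{e:system} with
\[
b:=\kappa p\,|u-g|^{p-2}(u-g).
\]
If $p>2$, the chain rule gives
$|\nabla b|\lesssim\kappa|u-g|^{p-2}|\nabla(u-g)|$. So \eqref{e:b} holds for
every $p$, by H\"older's inequality. We keep the notation $e$, $V$, $\sigma$ of
Section~\ref{s:basic}.

\subsection{Higher integrability}

\begin{proposition}\label{p:HI}
There is $q=q(n,p,\Lambda)>2$ such that $V_\mu(e(u))\in W^{1,q}_\loc(\Omega;\M)$.
\end{proposition}

\begin{proof}
The function $G$ in \eqref{e:G} satisfies
$G\leq C|u-g|^{\beta p}\,\Theta^{1-\beta}$, where
\[
\beta:=\frac2{p'},\quad\Theta:=(\mu+|e|^2)^{p/2}\quad\text{if }p\leq2,
\qquad
\beta:=\frac{p-2}{p-1},\quad\Theta:=|\nabla(u-g)|^p\quad\text{if }p>2 .
\]
In both cases $\beta\in(0,1]$ and $\Theta\in L^1$. By Sobolev's embedding,
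$|u-g|^p\in L^{n/(n-1)}_\loc$. Hence $G\in L^{n/(n-\beta)}_\loc$.
Choose $Z=(V)_{x_0,2r}$ in \eqref{e:cacc}. The Sobolev--Poincar\'e inequality gives
\[
\fint_{B_r(x_0)}|\nabla V|^2\,dx\lesssim
\Big(\fint_{B_{2r}(x_0)}|\nabla V|^{\frac{2n}{n+2}}\,dx\Big)^{\frac{n+2}n}
+\fint_{B_{2r}(x_0)}G\,dx ,
\]
and we conclude by (G) with $\phi=|\nabla V|^2$.
\end{proof}

\subsection{Decay of the excess}

For $B_r(x)\subseteq\Omega$ define
\[
\Exc(x,r):=\fint_{B_r(x)}|V-(V)_{x,r}|^2\,dy,\qquad
\Rem(x,r):=r^{1/2}\big(1+\|u\|_{p;x,r}\big)^{p-1},\qquad
\Phi:=\Exc+\Rem .
\]
The next lemma shows that $\Rem$ decays by itself, and that the effect of the
lower order term is quadratic in $\Rem$.

\begin{lemma}\label{l:lower}
Let $B_r(x)\subseteq\Omega$, $|(V)_{x,r}|\leq L$ and $\Exc(x,r)\leq1$.
\begin{itemize}
\item[(i)] If $\tau\in(0,1)$ and $r\leq\tau^{n/p}$, then
$\Rem(x,\tau r)\leq C_L\tau^{1/2}\Rem(x,r)$, with $C_L$ independent of $\tau$.
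\item[(ii)] There is $w\in u+W^{1,p}_0(B_r(x);\R^n)$ such that
$\Div\nabla f_\mu(e(w))=0$ in $B_r(x)$ and
\[
\fint_{B_r(x)}|V-V_\mu(e(w))|^2\,dy\leq C_L\Rem(x,r)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:growth} we have $\|e\|_{p;x,r}\leq C_L$.

(i) By (K) there is an affine map $a$ with $\|u-a\|_{p;x,r}\leq C_Lr$. Affine
maps satisfy $\sup_{B_r(x)}|a|\lesssim\|a\|_{p;x,r}$. Therefore
\[
\|u\|_{p;x,\tau r}\leq\sup_{B_r(x)}|a|+\tau^{-n/p}\|u-a\|_{p;x,r}
\lesssim\|u\|_{p;x,r}+C_L\tau^{-n/p}r\leq C_L\big(1+\|u\|_{p;x,r}\big),
\]
which implies the claim.

(ii) Let $w$ minimize $\int_{B_r(x)}f_\mu(e(\cdot))\,dy$ in
$u+W^{1,p}_0(B_r(x);\R^n)$. It exists by convexity, \eqref{e:growth} and (K),
and it solves the homogeneous system. Comparison with $u$ gives
$\|e(w)\|_{p;x,r}\leq C_L$, hence $\|u-w\|_{p;x,r}\leq C_Lr$ by (K). We test
both systems with $u-w$, subtract, and use \eqref{e:monotone}:
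\[
\fint_{B_r(x)}|V-V_\mu(e(w))|^2\,dy\lesssim
-\fint_{B_r(x)}\langle b,u-w\rangle\,dy
\leq C_Lr\|b\|_{p';x,r}\leq C_Lr\big(1+\|u\|_{p;x,r}\big)^{p-1}.
\]
The last step uses $g\in L^\infty$. The right-hand side is at most
$C_L\Rem(x,r)^2$.
\end{proof}

\begin{proposition}\label{p:decay}
For every $L>0$ there are $\tau\in(0,1/4)$ and $\varepsilon>0$ with the
following property. If $B_r(x)\subseteq\Omega$, $|(V)_{x,r}|\leq L$ and
$\Phi(x,r)\leq\varepsilon$, then
\[
\Phi(x,\tau r)\leq\tfrac14\Phi(x,r).
\]
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1/4)$; the constants $C_L$ below do not depend on it. Suppose
that no $\varepsilon$ works. Then there are balls $B_{r_k}(x_k)\subseteq\Omega$
such that, with $Z_k:=(V)_{x_k,r_k}$,
\begin{equation}\label{e:contra}
|Z_k|\leq L,\qquad1\geq\lambda_k^2:=\Phi(x_k,r_k)\to0,\qquad
\Phi(x_k,\tau r_k)>\tfrac14\lambda_k^2 .
\end{equation}
Note that $0<r_k\leq\lambda_k^4$.

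\smallskip
\noindent\emph{Compactness.} Let $w$ be the map given by
Lemma~\ref{l:lower}(ii) on $B_{r_k}(x_k)$. For $y\in B_1$ set
\[
w_k(y):=\frac{w(x_k+r_ky)}{r_k},\qquad
W_k:=\frac{V_\mu(e(w_k))-Z_k}{\lambda_k},\qquad
U_k(y):=\frac{V(x_k+r_ky)-Z_k}{\lambda_k}.
\]
Then
\[
\fint_{B_1}|U_k|^2\,dy\leq1,\qquad\fint_{B_1}|U_k-W_k|^2\,dy\leq C_L\lambda_k^2 .
\]
The map $w_k$ solves the system with $b=0$ in $B_1$. By
Proposition~\ref{p:cacc} with $Z=Z_k$, the sequence $W_k$ is bounded in
$W^{1,2}(B_{1/2})$. By Rellich's theorem we may assume that $Z_k\to Z$, and that
$W_k$ and $U_k$ converge in $L^2(B_{1/2})$ to the same limit $W$, with
$\|W\|_{L^2(B_{1/2})}^2\leq|B_1|$. We may also assume that $W_k\to W$ a.e.\ and
that $\sup_k|W_k|\in L^2(B_{1/2})$.

\smallskip
\noindent\emph{Linearization.} For $\Psi\in\{P,Q\}$ we have
\begin{equation}\label{e:linear}
\frac{\Psi(Z_k+\lambda_kW_k)-\Psi(Z_k)}{\lambda_k}
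=\int_0^1\nabla\Psi(Z_k+t\lambda_kW_k)W_k\,dt
\longrightarrow\nabla\Psi(Z)W\qquad\text{in }L^m(B_{1/2}).
\end{equation}
Indeed, the convergence holds a.e., and by \eqref{e:PQ} the terms are bounded by
$C_L(1+|W_k|)^{1+\theta}$. Since $m(1+\theta)=2$, dominated convergence applies.

For $\Psi=P$, the left-hand side of \eqref{e:linear} is the strain of
$\lambda_k^{-1}(w_k(y)-P(Z_k)y)$. By (K) and weak compactness in $W^{1,m}$, there
is $v\in W^{1,m}(B_{1/2};\R^n)$ with $e(v)=\nabla P(Z)W$. Applying (K) once more,
now with exponent $2$, we can choose $v$ so that
$\|v\|_{W^{1,2}(B_{1/2})}\leq C_L$.

For $\Psi=Q$, the left-hand side of \eqref{e:linear} is divergence free. So is
its limit $\nabla Q(Z)W=\nabla^2f_\mu(P(Z))e(v)$. Thus $v$ solves a system with
constant coefficients, whose ellipticity is controlled in terms of $L$. Since
$W=\nabla V_\mu(P(Z))e(v)$, we deduce from (L)(a) that $|\nabla W|\leq C_L$ in
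$B_{1/4}$.

\smallskip
\noindent\emph{Conclusion.} As $U_k\to W$ in $L^2(B_\tau)$, we get
\[
\lim_{k\to\infty}\frac{\Exc(x_k,\tau r_k)}{\lambda_k^2}
=\fint_{B_\tau}|W-(W)_{0,\tau}|^2\,dy\leq C_L\tau^2 .
\]
By Lemma~\ref{l:lower}(i), $\Rem(x_k,\tau r_k)\leq C_L\tau^{1/2}\lambda_k^2$ for
large $k$. Hence \eqref{e:contra} forces $\frac14\leq C_L(\tau^2+\tau^{1/2})$.
This is false if $\tau$ is chosen small enough in terms of $C_L$.
\end{proof}

\subsection{Partial regularity and the singular set}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $n\geq3$, $p\in(1,\infty)$, $\mu>0$ and $\kappa\geq0$, and let $f_\mu$ and $g$
be as in Section~\ref{ss:hp}. Let $u\in W^{1,p}(\Omega;\R^n)$ be a local
minimizer of $\FF$.

Then there is an open set $\Omega_u\subseteq\Omega$ such that
$u\in C^{1,\alpha}_\loc(\Omega_u;\R^n)$ for every $\alpha\in(0,1)$, and
\[
\dim_\calH(\Omega\setminus\Omega_u)\leq(n-q)\vee0
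\]
for every $q\geq2$ such that $V_\mu(e(u))\in W^{1,q}_\loc(\Omega;\M)$. In
particular, by Proposition~\ref{p:HI}, $\dim_\calH(\Omega\setminus\Omega_u)<n-2$.
\end{theorem}

\begin{proof}
Define
\[
\Omega_u:=\Big\{x\in\Omega:\ \limsup_{r\downarrow0}|(V)_{x,r}|<\infty,\quad
\lim_{r\downarrow0}\Exc(x,r)=0\Big\}.
\]
We shall use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{e:means}
|(V)_{x,\rho}-(V)_{x,r}|\leq(r/\rho)^{n/2}\Exc(x,r)^{1/2}\qquad\text{for }0<\rho\leq r .
\end{equation}

\noindent\textbf{Step 1.} \emph{The dimension of $\Omega\setminus\Omega_u$.}
Let $(n-q)\vee0<d<n$. By Poincar\'e's inequality and (D), for
$\calH^d$-a.e.\ $x$ and all sufficiently small $r$ we have
\[
\Exc(x,r)^{q/2}\leq c(n,q)\,r^{q-n}\int_{B_r(x)}|\nabla V|^q\,dy\leq r^{q-n+d}.
\]
The last exponent is positive. So $\Exc(x,r)\to0$, and summing \eqref{e:means}
over dyadic radii shows that $(V)_{x,r}$ stays bounded. Hence
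$\calH^d(\Omega\setminus\Omega_u)=0$.

\smallskip
\noindent\textbf{Step 2.} \emph{$\Omega_u$ is open and $V$ is continuous in it.}
Let $x_0\in\Omega_u$. Choose $L$ such that $|(V)_{x_0,r}|<L-1$ and
$\Exc(x_0,r)\leq1$ for all small $r$. Fix $\tau_0\in(0,1)$ with
$C_L\tau_0^{1/2}\leq\frac12$, where $C_L$ is the constant in
Lemma~\ref{l:lower}(i). Then $\Rem(x_0,\tau_0r)\leq\frac12\Rem(x_0,r)$ for all
small $r$, and so $\liminf_{r\downarrow0}\Phi(x_0,r)=0$.

Let $\tau$ and $\varepsilon$ be given by Proposition~\ref{p:decay}, and set
$\delta:=\varepsilon\wedge(\tau^n/4)$. We can fix $r$ such that
$B_{2r}(x_0)\subseteq\Omega$ and
\[
|(V)_{x,r}|<L-1,\qquad\Phi(x,r)<\delta
\]
for $x=x_0$. By continuity these inequalities hold for all $x$ in an open
neighbourhood $U\subseteq B_r(x_0)$ of $x_0$. We claim that, for $x\in U$ and
$j\geq0$,
\begin{equation}\label{e:induction}
|(V)_{x,\tau^jr}|\leq L-2^{-j},\qquad\Phi(x,\tau^jr)\leq4^{-j}\delta .
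\end{equation}
This is true for $j=0$. If it is true for $j$, then Proposition~\ref{p:decay}
gives the second inequality for $j+1$. The first follows from \eqref{e:means},
which gives
\[
|(V)_{x,\tau^{j+1}r}-(V)_{x,\tau^jr}|\leq\tau^{-n/2}2^{-j}\delta^{1/2}\leq2^{-j-1}.
\]
This proves \eqref{e:induction}. The last estimate also shows that the continuous
functions $x\mapsto(V)_{x,\tau^jr}$ converge uniformly in $U$. By Lebesgue's
differentiation theorem their limit is a representative of $V$. So $V$ is
continuous in $U$, and consequently $U\subseteq\Omega_u$.

\smallskip
\noindent\textbf{Step 3.} \emph{H\"older continuity of $\nabla u$.}
By Step~2, $e=P(V)$ is continuous in $\Omega_u$. By (K) with an exponent larger
than $n$, the map $u$ is locally bounded in $\Omega_u$, and hence so is $b$.
Since $\omega(e)^{-1}$ is locally bounded there, \eqref{e:chain} gives
$u\in W^{2,2}_\loc(\Omega_u;\R^n)$. We can therefore differentiate the system:
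\[
\Div\big(\nabla^2f_\mu(e)\,e(\partial_su)\big)=\Div(b\otimes\epsilon_s)
\qquad\text{in }\Omega_u,\quad s=1,\dots,n .
\]
The coefficients are continuous and positive definite. By (L)(b),
$\partial_su\in C^{0,\alpha}_\loc(\Omega_u;\R^n)$ for every $\alpha\in(0,1)$.
\end{proof}

\begin{remark}
The dimension bound holds for every admissible $q$, and in particular for the
exponent found in \cite{CFI}. Thus Theorem~\ref{t:main} contains both partial
regularity theorems of that paper (Theorems~4.7 and~4.9 in the arXiv version).
Like them, it does not cover the degenerate case $\mu=0$.
\end{remark}

\end{document}
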